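\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\red}{\leq_{\mathrm{tt}}}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ser}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{A Counting Dichotomy for\\ Unambiguous Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jan\v{c}ar and \v{S}\'{\i}ma proved that $L_\#=\{0^n1^n\mid n\geq 1\}$ reduces to every non-regular deterministic context-free language by a truth-table Mealy reduction, and they asked whether determinism can be weakened to unambiguity. We prove a dichotomy for every unambiguous context-free language $L$. Either $L_\#$ reduces to $L$, or, inside each regular language, the two-sided quotients of $L$ have only finitely many commutative images counted with multiplicities. The proof evaluates a grammar at generic matrices.

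We give two applications. First, $L_\#$ reduces to every non-regular unambiguous language that is a one-counter language or, more generally, an iterated counter language. Hence regularity is decidable for unambiguous one-counter automata. Second, every infinite complement of an unambiguous context-free language, and every infinite difference of two nested ones, contains an infinite set $\{vx^nwy^nz\mid n\geq 0\}$. Hence Bucher's density problem, recently answered negatively for context-free languages, has a positive answer for the unambiguous ones. Whether $L_\#$ reduces to all non-regular unambiguous languages remains open.
\end{abstract}

\section{Introduction}

A problem is \emph{$\mathcal{C}$-simple} if it reduces to every problem of the class $\mathcal{C}$. Jan\v{c}ar and \v{S}\'{\i}ma~\cite{JS} introduced this notion as a tool for spreading a lower bound from one problem over a whole class. They proved that $L_\#=\{0^n1^n\mid n\geq 1\}$ is simple for the non-regular deterministic context-free languages, under truth-table reductions computed by Mealy machines, which we denote by $\red$. They asked whether this remains true for all non-regular context-free languages, or at least for the unambiguous ones.

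The first version of the question fails for an easy reason (Proposition~\ref{prop:sharp}). The second is tied to a classical decision problem. Regularity is decidable for deterministic pushdown automata~\cite{Stearns,Valiant} and undecidable for context-free grammars. To our knowledge it has been open for unambiguous grammars, and even for unambiguous one-counter automata. A reduction from $L_\#$ is a finite certificate of non-regularity, and one can decide whether an unambiguous grammar generates a given regular language~\cite{Semenov,SS}. Regularity is therefore decidable in any class of unambiguous languages whose non-regular members all admit such a reduction.

The difficulty is that a reduction must control the rejected words as well as the accepted ones. In the deterministic case, one computation decides both. The complement of an unambiguous language, however, need not be context-free~\cite{HU}, so there is no derivation tree to pump. All that we can do with the rejected words is count them. Our main result turns counting into pumping.

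Recall that $L$ is regular iff it has finitely many quotients $\{w\mid uwv\in L\}$. Informally, we say that $L$ has \emph{finite counting index} if these quotients fall into finitely many classes once we only record how many words of each commutative type they contain in a fixed regular language. We prove the following dichotomy (Theorem~\ref{thm:main}).
\begin{quote}
For every unambiguous context-free language $L$, either $L_\#\red L$ or $L$ has finite counting index, but not both.
\end{quote}
The same holds for the complements of such languages and for differences of two nested ones.

The first application concerns counters. We show that finite counting index implies regularity for one-counter languages, and for all languages obtained from them by nested substitution. For the unambiguous languages in this family, the question of~\cite{JS} thus has a positive answer and regularity is decidable (Theorem~\ref{thm:counter} and Corollary~\ref{cor:decide}). The unambiguous grammar may be arbitrary, and the description by counters may be ambiguous and need not be given. As intended in~\cite{JS}, the lower bound for neural networks with one analog neuron~\cite{Sima} passes from $L_\#$ to all these non-regular languages.

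The second application concerns all unambiguous languages. If $L_1\subseteq L_2$ are unambiguous and $L_2\smallsetminus L_1$ is infinite, then this difference contains an infinite set $\{vx^nwy^nz\mid n\geq 0\}$ (Theorem~\ref{thm:pump}). Without unambiguity this fails badly, since the complement of a context-free language can be infinite and square-free~\cite{Main}. Bucher~\cite{Bucher} asked whether two nested context-free languages with infinite difference always have a context-free language between them that differs infinitely from both. Maslic and Shallit~\cite{MS} recently gave a counterexample. We obtain a positive answer for unambiguous languages (Corollary~\ref{cor:density}).

We do not settle the question of~\cite{JS} for all unambiguous languages. By our dichotomy, what remains is exactly whether finite counting index implies regularity for them.

Counting has long been used to prove inherent ambiguity, by showing that a generating function is not algebraic~\cite{Flajolet}. The closest result of this kind is due to Autebert, Flajolet and Gabarr\'o~\cite{AFG}, who treated the complement of the set of prefixes of a single infinite word. A different line of work derives regularity of a context-free language from the degeneracy of its iterative pairs~\cite{Boasson,ER}. There, the two factors are assumed to be independently pumpable for all exponents, whereas the absence of a reduction from $L_\#$ only constrains large exponents.

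We now sketch the proof of the dichotomy. We collect the generating functions of all quotients into one noncommutative series, whose words are the contexts $(u,v)$. An unambiguous grammar expresses this series through resolvents $(t-A)^{-1}$, where $t$ is a commuting variable and $A$ is a matrix of series. We then substitute generic matrices for the letters of the context. If the poles in $t$ do not depend on these matrices, there are only finitely many generating functions. Otherwise we consider the power sums of the poles. They are invariant under conjugation and additive on direct sums, which forces one of them to be non-constant on the adjacency matrices of a single cycle. Infinitely many generating functions then occur already for contexts that are periodic apart from a bounded number of positions. This leads to a bounded language on which $L$ is not regular, and there we find $L_\#$.

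Section~\ref{sec:results} gives the definitions, states the dichotomy and derives its consequences. Section~\ref{sec:proof} proves the dichotomy, and Section~\ref{sec:concl} lists open problems.

\section{Unambiguous Languages Under Truth-Table Mealy Reduction}
\label{sec:results}

We use the reduction of~\cite{JS}. A \emph{Mealy machine} $\mathcal{A}$ is a deterministic finite automaton, possibly partial, that outputs a word on each transition. Each state $q$ carries finitely many words $s_1,\dots,s_r$ and a Boolean function $f_q$ of $r$ arguments. With the oracle $L$, the machine accepts an input if its run ends in some state $q$ with some output $u$, and $f_q$ is true on the answers to the queries $us_1\in L,\dots,us_r\in L$. We write $L'\red L$ if some machine with the oracle $L$ accepts $L'$.

Suppose that a machine with $k$ states accepts $L_\#$, and put $p=k!$. Then there are words $v,x,w,y$ such that, for all $i,j\geq 0$,
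\begin{equation}\label{eq:mealy}
\text{the input }0^{p+ip}1^{p+jp}\text{ yields the output }vx^iwy^j,
\end{equation}
and the final state does not depend on $i,j$.

A context-free language is \emph{unambiguous} if it has a grammar in which no word has two derivation trees. Let $\calU$ be the class of languages whose characteristic function is an integer linear combination of characteristic functions of unambiguous context-free languages. The class $\calU$ is closed under complement, and it contains $L_2\smallsetminus L_1$ whenever $L_1\subseteq L_2$ are unambiguous. Each $L\in\calU$ is a Boolean combination of context-free languages. By Parikh's theorem, all sets of the form
\begin{equation}\label{eq:exponents}
\{(n_1,\dots,n_k)\in\Nat^k\mid u_0x_1^{n_1}u_1\cdots x_k^{n_k}u_k\in L\}
\end{equation}
are therefore effectively semilinear, that is, definable in Presburger arithmetic.

For $L\subseteq\Sigma^*$ we write $x\equiv_L y$ if $uxv\in L\Leftrightarrow uyv\in L$ for all $u,v\in\Sigma^*$. We call $L$ \emph{periodic} if for each word $x$ there are $i<j$ with $x^i\equiv_L x^j$.

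The \emph{Parikh series} of a language $W\subseteq T^*$ is the series in commuting variables
\[
\Psi(W)=\sum_{\pi\in W}\ \prod_{e\in T}z_e^{|\pi|_e},
\]
where $|\pi|_e$ is the number of occurrences of $e$ in $\pi$. For a finite alphabet $T$, a morphism $h:T^*\to\Sigma^*$, a regular language $R\subseteq T^*$ and words $u,v\in\Sigma^*$, we put
\[
L^{h,R}_{u,v}=\{\pi\in R\mid u\,h(\pi)\,v\in L\}.
\]
We say that $L$ has \emph{finite counting index} if for all $h$ and $R$ the set $\{\Psi(L^{h,R}_{u,v})\mid u,v\in\Sigma^*\}$ is finite. Every regular language has this property. We can now state the main result, which is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Every language $L\in\calU$, and in particular every unambiguous context-free language, satisfies exactly one of the following conditions.
\begin{enumerate}[(a)]
\item There are words $v,x,w,y,z,z'$ such that for all $m,n\geq 0$,
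\[
\text{exactly one of }vx^mwy^nz\text{ and }vx^mwy^nz'\text{ is in }L\quad\text{iff}\quad m=n.
\]
\item $L$ has finite counting index.
\end{enumerate}
Moreover, (a) holds iff $L_\#\red L$.
\end{theorem}

We first record some elementary facts.

\begin{lemma}\label{lem:basic}
Let $L$ have finite counting index. Then
\begin{enumerate}
\item the complement $\overline{L}$ has finite counting index;
\item each $L^{h,R}_{u,v}$ has the same Parikh series as some regular language;
\item $L$ is periodic;
\item $L_\#$ does not reduce to $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The series for $L$ and for $\overline{L}$ add up to $\Psi(R)$.

2. The series $\Psi(L^{h,R'}_{u,v})$, where $R'$ ranges over the left quotients of $R$, form a finite family. They satisfy
\[
\Psi(L^{h,R'}_{u,v})=c+\sum_{e\in T}z_e\,\Psi\big(L^{h,\,e^{-1}R'}_{uh(e),\,v}\big),\qquad c\in\{0,1\}.
\]
Choose one such equation for each member of the family. The chosen equations describe a deterministic automaton whose states are the members. The Parikh series of the languages accepted from its states satisfy the same equations, and the solution is unique by induction on the degree.

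3. Fix $x$, and take $T=\{e\}$, $h(e)=x$ and $R=e^*$. The sets $\{n\mid ux^nv\in L\}$ then form a finite family. The shift $S\mapsto\{n\mid n+1\in S\}$ maps this family to itself. So its $i$-th and $j$-th powers agree on the family for some $i<j$, which gives $x^i\equiv_L x^j$.

4. Suppose there is a reduction, and take $i<j$ with $x^i\equiv_L x^j$ for the word $x$ in~(\ref{eq:mealy}). The machine gives the same answer on $0^{p+ip}1^{p+ip}$ and $0^{p+jp}1^{p+ip}$, a contradiction.
\end{proof}

\paragraph*{Counter languages.}
A \emph{counter net} is a nondeterministic finite automaton in which each transition has a label in $\Sigma\cup\{\varepsilon\}$ and an effect in $\{-1,0,1\}$. The effect $\eff(\pi)$ of a path $\pi$ is the sum of the effects of its transitions. An \emph{accepting run} is a path from the initial state to a final state that has effect $0$ and no prefix of negative effect. The net accepts the labels of its accepting runs.

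The \emph{iterated counter languages} (see~\cite{Berstel}) are defined by levels. Level $0$ consists of the regular languages. Level $k+1$ consists of the languages $\sigma(W)$, where $W$ is accepted by a counter net and $\sigma$ substitutes a language of level at most $k$ for each letter. The family contains all languages of one-counter automata with zero tests, as one sees by cutting a run at its visits to zero.

The next lemma uses the familiar approximation of a counter by its residue above a threshold, as in~\cite{CL}.

\begin{lemma}\label{lem:separate}
Let $L$ have finite counting index and let $W$ be an iterated counter language. There is a regular language $\widehat{W}\supseteq W$ such that $uWv\subseteq L$ implies $u\widehat{W}v\subseteq L$, for all words $u,v$.
\end{lemma}

\begin{proof}
First let $W$ be accepted by a counter net. Let $T$ be its set of transitions, and let $h$ map each transition to its label. For states $p,q$ and words $u,v$, consider the set
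\[
\{(|\pi|,\eff(\pi))\mid \pi\text{ is a path from $p$ to $q$ and }u\,h(\pi)\,v\notin L\}.
\]
By Lemma~\ref{lem:basic}(1,2) there are only finitely many such sets, and they are semilinear. Hence there are $H,d,B\geq 1$ such that the following holds for all $u,v$.
\begin{quote}
$(*)$ If a path $\pi$ has effect $H$ and $uh(\pi)v\notin L$, then there is a path $\pi'$ with the same endpoints, length at most $B$ and effect $H+d$ such that $uh(\pi')v\notin L$. The same holds with the effects $-H$ and $-H-d$.
\end{quote}

Call a path an \emph{ascent} if its effect is at least $H$ and each of its prefixes has effect at least $-B$. Let $\alpha$ be an ascent with $uh(\alpha)v\notin L$. Apply $(*)$ to its shortest prefix of effect $H$, regarding the rest of $\alpha$ as part of the right context. We get an ascent $\alpha'$ with the same endpoints, with $\eff(\alpha')=\eff(\alpha)+d$, and with $uh(\alpha')v\notin L$. Symmetrically, a \emph{descent} has effect at most $-H$ and each of its suffixes has effect at most $B$. Its effect can be lowered by $d$ in the same way.

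A \emph{block} is a path $\alpha\mu\beta$ such that
\begin{itemize}
\item $\eff(\alpha)=H$ and all prefixes of $\alpha$ have effects in $[0,H]$;
\item $d$ divides $\eff(\mu)$;
\item $\eff(\beta)=-H$ and all suffixes of $\beta$ have effects in $[-H,0]$.
\end{itemize}
A \emph{relaxed run} is a path from the initial state to a final state that can be traversed with a counter which starts and ends at $0$ and stays in $[0,B+H]$, where at the value $B$ we may pass over a block without changing the counter. Blocks and relaxed runs form regular subsets of $T^*$. Let $\widehat{W}$ be the set of labels of relaxed runs. In an accepting run, each segment between consecutive visits to $B$ that rises above $B+H$ is a block. Hence $W\subseteq\widehat{W}$.

Now let $\rho$ be a relaxed run with $uh(\rho)v\notin L$, and let $\alpha\mu\beta$ be a block that is passed over in $\rho$. Choose $i,j\geq 0$ with $id\geq|\mu|$ and $jd=id+\eff(\mu)$. Raise the effect of $\alpha$ by $id$ and then lower the effect of $\beta$ by $jd$, keeping the whole word outside $L$. The new segment has effect $0$, and a counter starting at $B$ stays non-negative along it. After doing this for each block that is passed over, we have an accepting run $\rho'$ with $uh(\rho')v\notin L$. Thus $u\widehat{W}v\not\subseteq L$ implies $uWv\not\subseteq L$.

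The general case follows by induction on the level, level $0$ being trivial. Let $W=\sigma(W_0)$, where $W_0$ is accepted by a counter net, and put $\sigma'(a)=\widehat{\sigma(a)}$. By replacing the substituted factors one at a time, we see that $uWv\subseteq L$ implies $u\,\sigma'(W_0)\,v\subseteq L$. Since $\sigma'$ is a regular substitution, $\sigma'(W_0)$ is accepted by a counter net, and we apply the first part to it.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $L\in\calU$ be non-regular, and suppose that $L$ or $\overline{L}$ is an iterated counter language. Then $L_\#\red L$. In particular, $L_\#$ is simple for the non-regular languages of unambiguous one-counter automata.
\end{theorem}

\begin{proof}
Otherwise $L$ and $\overline{L}$ have finite counting index, by Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}(1). By symmetry, let $L$ be an iterated counter language. Lemma~\ref{lem:separate} with $W=L$ and $u=v=\varepsilon$ gives $L=\widehat{W}$, so $L$ is regular.
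\end{proof}

\begin{corollary}\label{cor:decide}
Regularity is decidable for unambiguous one-counter automata. More generally, it is decidable for unambiguous grammars whose language, or its complement, is an iterated counter language.
\end{corollary}

\begin{proof}
An unambiguous automaton can be converted into an unambiguous grammar. We run two searches in parallel. The first enumerates finite automata and tests them for equivalence with the grammar, which is decidable for unambiguous grammars~\cite{Semenov,SS}. The second enumerates tuples $v,x,w,y,z,z'$ and tests condition~(a) of Theorem~\ref{thm:main}, which is a Presburger sentence by~(\ref{eq:exponents}). The first search succeeds iff the language is regular. By Theorems~\ref{thm:main} and~\ref{thm:counter}, the second succeeds iff it is not.
\end{proof}

\paragraph*{Pumping in complements and differences.}
The remaining consequences need no assumption on the use of the stack. The choice of a minimal set of connecting words in the next proof adapts Bertrand's argument that a subshift with specification has a synchronizing word~\cite{Bertrand}.

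\begin{theorem}\label{thm:pump}
Every infinite $L\in\calU$ contains a set $\{vx^nwy^nz\mid n\geq 0\}$ with $xy\neq\varepsilon$. If $L_\#$ does not reduce to $L$, we can take $y=\varepsilon$.
\end{theorem}

\begin{proof}
Suppose that (a) of Theorem~\ref{thm:main} holds. Then $x,y\neq\varepsilon$, and one of the sets $\{n\mid vx^nwy^nz\in L\}$ and $\{n\mid vx^nwy^nz'\in L\}$ is infinite. Being semilinear, it contains an arithmetic progression, and we are done.

Suppose that (b) holds. The quotients of $L$ have finitely many Parikh series, so there is $k$ such that every nonempty quotient $\{w\mid uwv\in L\}$ contains a word of length at most $k$. Call a word \emph{recurrent} if words of $L$ contain arbitrarily many disjoint occurrences of it. Factors of recurrent words are recurrent, and some letter is recurrent because $L$ is infinite. Put
\[
C(u,v)=\{w\mid |w|\leq k\text{ and }uwv\text{ is recurrent}\}.
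\]

If $u$ and $v$ are factors of one recurrent word, then $C(u,v)\neq\emptyset$. Indeed, for each $n$ some word of $L$ has disjoint factors $uw_1v,\dots,uw_nv$. We can replace $w_1,\dots,w_n$ in turn by words of length at most $k$ without leaving $L$. The pigeonhole principle then gives an element of $C(u,v)$.

Choose nonempty words $u,v$ for which $C(u,v)$ is nonempty and minimal under inclusion. Take $w\in C(u,v)$, put $r=uwv$, and take $s\in C(r,r)$. The word $r(sr)^n$ is recurrent for $n=1$. Suppose that it is recurrent for some $n$. It has the prefix $u'=(rs)^nu$ and the suffix $v'=v(sr)^n$, so $C(u',v')$ is a nonempty subset of $C(u,v)$. By minimality it contains $w$. Hence $u'wv'=r(sr)^{2n}$ is recurrent.

So all powers of $x=sr$ are factors of words in $L$. By Lemma~\ref{lem:basic}(3) we have $x^i\equiv_L x^{i+p}$ for some $i$ and some $p\geq 1$. If $v_0x^iz_0\in L$, then $v_0x^i(x^p)^nz_0\in L$ for all $n$.
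\end{proof}

\begin{corollary}\label{cor:density}
Let $L_1\subseteq L_2$ be unambiguous context-free languages with $L_2\smallsetminus L_1$ infinite. There is an unambiguous context-free language $L$ with $L_1\subseteq L\subseteq L_2$ such that $L\smallsetminus L_1$ and $L_2\smallsetminus L$ are both infinite.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:pump} to $L_2\smallsetminus L_1$ and put $L=L_1\cup\{vx^{2n}wy^{2n}z\mid n\geq 0\}$. This is a disjoint union of two unambiguous languages. The words with odd exponents lie in $L_2\smallsetminus L$.
\end{proof}

\begin{corollary}
Let $L\in\calU$. Each of the following conditions implies $L_\#\red L$.
\begin{enumerate}
\item No regular language has the same number of words as $L$ at every length.
\item The quotients of $L$ contain an infinite chain under inclusion.
\item $L$ or $\overline{L}$ is infinite and has no infinite regular subset.
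\end{enumerate}
\end{corollary}

\begin{proof}
Each condition excludes case (b) of Theorem~\ref{thm:main}. For the first we use Lemma~\ref{lem:basic}(2). For the second, distinct nested languages have distinct Parikh series. For the third we use Lemma~\ref{lem:basic}(1,4) and Theorem~\ref{thm:pump}.
\end{proof}

Two derivation trees per word are enough to make Theorems~\ref{thm:main}, \ref{thm:counter} and~\ref{thm:pump} fail.

\begin{proposition}\label{prop:sharp}
The non-regular language $L_{\neq}=\{a^ib^jc^k\mid i\neq j\text{ or }j\neq k\}$ is a union of two deterministic one-counter languages. It is not periodic, $L_\#$ does not reduce to it, and $a^*b^*c^*\smallsetminus L_{\neq}$ has no infinite context-free subset.
\end{proposition}

\begin{proof}
The difference is $\{a^nb^nc^n\mid n\geq 0\}$, so only the claim about reductions needs an argument. By~(\ref{eq:mealy}) it suffices to show that the membership of $vx^iwy^jz$ in $L_{\neq}$ is the same for all sufficiently large $i,j$. This is clear if $xy=\varepsilon$, so let $xy\neq\varepsilon$. Membership in $a^*b^*c^*$ is the same for all $i,j\geq 2$. If it holds, then each of $x,y$ is a power of one letter. So the count of one letter is constant while that of another grows, and the word is in $L_{\neq}$ for all large $i,j$.
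\end{proof}

\section{Proof of the Main Result (Theorem~\ref{thm:main})}
\label{sec:proof}

A language is \emph{bounded} if it is contained in $w_1^*\cdots w_k^*$ for some words $w_1,\dots,w_k$. Finite unions and products of bounded languages are bounded, and so is the set of factors of a bounded language. Theorem~\ref{thm:main} follows from two lemmas, of which the first carries the main weight.

\begin{lemma}\label{lem:key}
Let $L\in\calU$, and fix $h$ and $R$. If the set $\{\Psi(L^{h,R}_{u,v})\mid u,v\in B\}$ is finite for every bounded language $B$, then the set $\{\Psi(L^{h,R}_{u,v})\mid u,v\in\Sigma^*\}$ is finite.
\end{lemma}

\begin{lemma}\label{lem:bounded}
If $L\in\calU$ and some language $L\cap w_1^*\cdots w_k^*$ is not regular, then $L$ satisfies condition~(a) of Theorem~\ref{thm:main}.
\end{lemma}

We first derive the theorem. Condition (a) gives $L_\#\red L$: the machine translates $0^m1^n$ to $vx^mwy^n$, queries the suffixes $z$ and $z'$, and accepts iff the answers differ. Condition (b) excludes $L_\#\red L$, by Lemma~\ref{lem:basic}(4). It remains to prove (b) when (a) fails. In that case all languages $L\cap w_1^*\cdots w_k^*$ are regular by Lemma~\ref{lem:bounded}, and we apply Lemma~\ref{lem:key} twice.

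Fix a word $x$, and take $T=\{e\}$, $h(e)=x$ and $R=e^*$. For $B=w_1^*\cdots w_k^*$, the language $L\cap Bx^*B$ is regular. So there are only finitely many sets $\{n\mid ux^nv\in L\}$ with $u,v\in B$. By Lemma~\ref{lem:key} there are only finitely many with $u,v\in\Sigma^*$. As in the proof of Lemma~\ref{lem:basic}(3), it follows that $L$ is periodic.

Now let $h$ and $R$ be arbitrary. Since $L$ is periodic, each bounded language meets only finitely many classes of the congruence $\equiv_L$. The language $L^{h,R}_{u,v}$ depends only on the classes of $u$ and $v$. So Lemma~\ref{lem:key} applies again, and it gives (b).

\paragraph*{Proof of Lemma~\ref{lem:key}.}
Let $K=\mathbb{Q}(z_e\mid e\in T)$, and let $g_{u,v}\in K[[t]]$ arise from $\Psi(L^{h,R}_{u,v})$ by substituting $tz_e$ for each $z_e$. Put $\Delta=\Sigma\cup\{\#\}$, where $\#$ is a new letter. Let $\calR=K\ser{\Delta}$ be the ring of formal series in the noncommuting letters of $\Delta$. Coefficients always commute with letters, and $f(u)$ denotes the coefficient of the word $u$ in the series $f$. A matrix of series is invertible if its constant term is. We study the series
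\[
G=\sum_{u,v\in\Sigma^*}g_{u,v}\cdot v\#u.
\]

We say that a series has \emph{finite span on} $B\subseteq\Delta^*$ if its coefficients at the words of $B$ span a finite-dimensional space over $K$. By assumption, $G$ has finite span on every bounded language. It suffices to show that $G$ has finite span on $\Delta^*$. Indeed, the elements of a finite-dimensional subspace of $K[[t]]$ are determined by their terms up to some fixed degree $\ell$. For $g_{u,v}$, these terms depend only on which words of length at most $\ell$ lie in $L^{h,R}_{u,v}$, and there are finitely many possibilities for that.

The next claim is the only place in the proof of Lemma~\ref{lem:key} where grammars are used.

\begin{claim}\label{cl:grammar}
We have $G=c\,(Z-P)^{-1}b$, where $Z$ is an invertible matrix over a finite extension $E\subseteq K((t))$ of $K(t)$, the matrix $P$ has entries in $\calR$ and zero constant term, and $b,c$ are integer vectors.
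\end{claim}

\begin{proof}
Such representations can be added by taking block diagonal matrices. So we may assume that $L$ is unambiguous.

The language $L'=\{v\#w\mid wv\in L\}$ is unambiguous too. To see this, take an unambiguous grammar in Chomsky normal form for $L\smallsetminus\{\varepsilon\}$, with start symbol $S$. For each nonterminal $U$ add a nonterminal $\widehat{U}$, which is to generate $\{y\#x\mid S\Rightarrow^*xUy\}$. Add the rule $\widehat{S}\to\#$, and for each rule $U\to VW$ add $\widehat{V}\to W\widehat{U}$ and $\widehat{W}\to\widehat{U}V$. A new start symbol $S'$ has the rule $S'\to a\widehat{U}$ for each rule $U\to a$. It also has the rule $S'\to\#S$, and the rule $S'\to\#$ if $\varepsilon\in L$. For $v\neq\varepsilon$, the derivation trees of $v\#w$ correspond bijectively to the derivation trees of $wv$, re-rooted at the first letter of $v$.

We may assume that $T$ is disjoint from $\Delta$, and we let $\diamond$ be another new letter. Inverse morphisms and intersections with regular languages preserve unambiguity~\cite{GU2}. Hence
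\[
L''=\{v\#u\diamond\pi\mid u,v\in\Sigma^*,\ \pi\in R,\ u\,h(\pi)\,v\in L\}
\]
is unambiguous. If it is empty, then $G=0$. Otherwise take an unambiguous grammar for it in Chomsky normal form, without useless symbols. Each nonterminal is \emph{left}, generating a subset of $\Delta^+$, or \emph{right}, generating a subset of $T^+$, or \emph{central}, generating a subset of $\Delta^*\diamond T^*$.

Give the word $\pi\in T^*$ the weight $\prod_e(tz_e)^{|\pi|_e}$. For a left nonterminal $V$, let $P_V\in\calR$ be the sum of its words. For a right nonterminal $W$, let $q_W\in tK[[t]]$ be the total weight of its words. By the Chomsky--Sch\"utzenberger theorem (see~\cite{SS}), $q_W$ is algebraic over $K(t)$. For a central nonterminal $U$, let $G_U$ be the series whose coefficient at $w\in\Delta^*$ is the total weight of the words $\pi$ with $U\Rightarrow^*w\diamond\pi$. Unambiguity gives
\[
G_U=b_U+\sum_{\substack{U\to VW\\ V\text{ left}}}P_V\,G_W+\sum_{\substack{U\to VW\\ W\text{ right}}}q_W\,G_V,
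\]
where $b_U=1$ if $U\to\diamond$ is a rule, and $b_U=0$ otherwise. In matrix form this reads $(I-Q-P)\vec{G}=b$. The matrix $Z=I-Q$ is invertible because $Q$ vanishes at $t=0$, and $G$ is the component of $\vec{G}$ at the start symbol.
\end{proof}

\begin{claim}\label{cl:resolvent}
There are finitely many series of the form
\begin{equation}\label{eq:F}
F=c\,(tI-A)^{-1}b\ \in K(t)\ser{\Delta},
\end{equation}
where the square matrix $A$ and the vectors $b,c$ have entries in $\calR$, such that $G$ has finite span on a set $B$ iff each of these series has finite span on $B$.
\end{claim}

\begin{proof}
Take a basis $\theta_1=1,\theta_2,\dots,\theta_d$ of $E$ over $K(t)$ and write $G=\sum_i\theta_iG_i$. Then $G$ has finite span on $B$ iff each $G_i$ has. Writing the system $(Z-P)\vec{G}=b$ in this basis, we get $G_i=c_i(Z'-P')^{-1}b'$. Here $Z'$ is invertible over $K(t)$, $P'=P\otimes I_d$, and $b',c_i$ are integer vectors.

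Choose $t_0\in K$ at which $Z'$ is defined and invertible. Apply the $K$-automorphism $t\mapsto t_0+1/t$ of $K(t)$ to all coefficients; this does not affect finite span. Now $Z'$ has an invertible value $Z_\infty$ at $t=\infty$. Let $p\in K[t]$ be a monic common denominator of its entries, of degree at least $1$. Then $p\,(Z'-P')$ is a polynomial in $t$ whose leading coefficient $Z_\infty-P'$ is invertible over $\calR$. Hence $W=(Z_\infty-P')^{-1}p\,(Z'-P')$ is a monic matrix polynomial over $\calR$, and
\[
G_i/p=c_i\,W^{-1}(Z_\infty-P')^{-1}b'.
\]
Finally, $W^{-1}$ is a corner block of $(tI-A)^{-1}$, where $A$ is the block companion matrix of $W$. So the series $G_i/p$ have the required form.
\end{proof}

From now on we fix a series $F$ as in~(\ref{eq:F}), with $A$ of size $N\times N$, that has finite span on every bounded language. We must show that it has finite span on $\Delta^*$. Expanding its coefficients at $t=\infty$ gives
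\begin{equation}\label{eq:expansion}
F=\sum_{j\geq 0}cA^jb\ t^{-j-1}.
\end{equation}

Let $X=(X_a)_{a\in\Delta}$ be a tuple of \emph{generic} $m\times m$ matrices, that is, matrices whose entries are distinct commuting variables. Let $\calO_m=K[[X]]$ be the ring of power series in these entries. For $u=a_1\cdots a_k$ put $X_u=X_{a_1}\cdots X_{a_k}$. The map $f\mapsto f[X]=\sum_uf(u)X_u$ is a ring homomorphism from $\calR$ to the $m\times m$ matrices over $\calO_m$. We apply it to matrices over $\calR$ entry by entry. Then
\[
F[X]=c[X]\,\big(tI-A[X]\big)^{-1}\,b[X]
\]
is a matrix of rational functions of $t$ over the fraction field of $\calO_m$. Let $D_m(X,t)$ be the monic least common denominator of its entries. It divides the monic polynomial
\[
\chi_m(X,t)=\det\big(tI-A[X]\big)\in\calO_m[t].
\]

We use two standard facts about a monic polynomial in $t$ over a power series ring over $K$. First, its monic divisors over the fraction field have their coefficients in the ring, since the ring is integrally closed. Second, if the polynomial does not involve some of the variables, then neither do its monic divisors. Indeed, their coefficients are algebraic over the series in the remaining variables, so in characteristic zero they are killed by the partial derivatives in the omitted variables. In particular $D_m\in\calO_m[t]$. By~(\ref{eq:expansion}), the entries of $D_mF[X]$ also lie in $\calO_m[t]$.

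Our aim is to show that $D_m$ does not depend on $X$. We view a tuple of $M\times M$ matrices as a weighted graph on $M$ vertices whose edges are labelled by letters. For a word $x$ with $1\leq|x|\leq M$, let $C_x$ be the tuple whose graph is one cycle spelling $x$, together with $M-|x|$ isolated vertices. Each edge of the cycle has weight $s$, where $s$ is a new variable.

\begin{claim}\label{cl:cycle}
If $D_m\notin K[t]$ for some $m$, then $D_M(C_x,t)\notin K[t]$ for some $M$ and $x$.
\end{claim}

\begin{proof}
For a monic polynomial $g$, let $p_j(g)$ be the sum of the $j$-th powers of its roots. It is a polynomial in the coefficients of $g$, and $p_j(gg')=p_j(g)+p_j(g')$. By Newton's identities, $g\in K[t]$ iff all $p_j(g)$ lie in $K$.

The polynomial $\chi_m$ has finitely many monic divisors. So there is a number $d$ such that, for each monic divisor $g\notin K[t]$ of $\chi_m$, some $p_j(g)$ contains a monomial of degree between $1$ and $d$. Fix $M>\max(m,d)$. We establish three properties of the power series $p_j(D_M)\in\calO_M$.

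\emph{They are invariant under simultaneous conjugation.} For $\gamma\in GL_M(K)$, the substitution $X_a\mapsto\gamma X_a\gamma^{-1}$ is an automorphism of $\calO_M$. It maps $F[X]$ to $\gamma F[X]\gamma^{-1}$, so it fixes $D_M$.

\emph{They are additive on direct sums.} Let $X'$ and $X''$ be independent generic tuples of sizes $m'$ and $m''$, where $m'+m''=M$. Then $D_M(X'\oplus X'',t)$ divides $\chi_{m'}(X',t)\,\chi_{m''}(X'',t)$. By the two facts above,
\begin{equation}\label{eq:split}
D_M(X'\oplus X'',t)=g(X',t)\,g'(X'',t)
\end{equation}
for monic divisors $g$ of $\chi_{m'}$ and $g'$ of $\chi_{m''}$. Hence no monomial of $p_j(D_M)(X'\oplus X'')$ involves both $X'$ and $X''$.

\emph{One of them contains a monomial of degree between $1$ and $d$.} Take $m'=m$ in~(\ref{eq:split}) and set $X''=0$. The matrix $F[X']$ is a block of $F[X'\oplus 0]$, so $D_m(X',t)$ divides $g(X',t)\,g'(0,t)$. As $D_m\notin K[t]$, we get $g\notin K[t]$. Moreover, $p_j(D_M)(X'\oplus 0)$ differs from $p_j(g)$ by a constant. The choice of $d$ gives the monomial.

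Let $p\neq 0$ be a homogeneous component of some $p_j(D_M)$, of degree $k$ with $1\leq k\leq d<M$. It is an invariant polynomial, and it is additive in the above sense. In characteristic zero, the polynomial invariants of a tuple of matrices under simultaneous conjugation are generated by the traces $\tr X_x$ of nonempty words $x$~\cite{Procesi}. Thus
\[
p=\sum_\Lambda\kappa_\Lambda\prod_{x\in\Lambda}\tr X_x,\qquad\kappa_\Lambda\in K,
\]
where $\Lambda$ ranges over the multisets of nonempty cyclic words of total length $k$.

Choose $\Lambda$ with $\kappa_\Lambda\neq 0$. Since $k<M$, we can evaluate $p$ at the graph that consists of disjoint cycles spelling the members of $\Lambda$, with distinct variables $s_1,\dots,s_k$ as edge weights, and isolated vertices. The coefficient of $s_1\cdots s_k$ in $\prod_{x\in\Lambda'}\tr X_x$ counts the tuples of closed walks that spell the members of $\Lambda'$ and together use each edge once. It is positive for $\Lambda'=\Lambda$ and zero otherwise. So $s_1\cdots s_k$ occurs in the value of $p$. By additivity, $\Lambda$ consists of a single cyclic word.

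Hence $p=\sum_x\kappa_x\tr X_x$, summed over the cyclic words of length $k$. If $\kappa_x\neq 0$, then $p(C_x)$ is a nonzero multiple of $s^k$. So $p_j(D_M)(C_x)$ is not constant, and $D_M(C_x,t)\notin K[t]$.
\end{proof}

The zeros of $D_M(C_x,t)$ need not be poles of $F[C_x]$, since numerator and denominator may acquire a common factor under specialization. The next proof therefore uses the whole Taylor expansion of $F$ at $C_x$.

\begin{claim}\label{cl:taylor}
For all $M$ and $x$ we have $D_M(C_x,t)\in K[t]$.
\end{claim}

\begin{proof}
Suppose not. Let $\Omega$ be an algebraic closure of $K((s))$. As $K$ is algebraically closed in $K((s))$, the polynomial $D_M(C_x,t)$ has a root $\lambda\in\Omega$ that is transcendental over $K$.

Let $Y$ be another generic tuple of size $M$. The substitution $X\mapsto C_x+Y$ embeds $\calO_M$ in $K[[s,Y]]\subseteq\Omega[[Y]]$; it is injective because we can set $s=0$. Let $D$ and $H$ be the images of $D_M$ and $D_MF[X]$. By the minimality of $D_M$, the polynomial $D_M$ and the entries of $D_MF[X]$ have greatest common divisor $1$ over the fraction field of $\calO_M$. This is preserved by field extensions. So $D$ and the entries of $H$ have no common factor of positive degree in $t$.

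Expand $F[C_x+Y]=\sum_\mu F_\mu\,Y^\mu$, where $Y^\mu$ ranges over the monomials in the entries of $Y$. Let $Y^\mu$ have degree $e$. A word $u$ contributes to $F_\mu$ only if it labels a walk that uses $e$ edges of $Y$ and otherwise follows the cycle. Such a word consists of $e+1$ factors of powers of $x$, separated by $e$ letters. These words form a bounded language. Their coefficients $F(u)$ therefore lie in the $K$-span of finitely many functions $f_1,\dots,f_r\in K(t)$. So each entry of $F_\mu$ has the form
\[
\varphi_1(s)f_1(t)+\dots+\varphi_r(s)f_r(t),\qquad\varphi_i\in K[[s]].
\]
Since $\lambda$ is transcendental over $K$, no $F_\mu$ has a pole at $t=\lambda$.

The equality $H=D\cdot F[C_x+Y]$ gives an identity of rational functions of $t$ at each monomial $Y^\mu$. We can expand these functions at $t=\lambda$. It follows that $D$ divides each entry of $H$ in the ring $\Omega[[Y,t-\lambda]]$.

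At $Y=0$, the polynomial $D$ has a zero at $\lambda$, of some order $\ell\geq 1$. By the Weierstrass preparation theorem, $D$ is a unit of $\Omega[[Y,t-\lambda]]$ times a Weierstrass polynomial $D'$ in $t-\lambda$ of degree $\ell$. Thus $D'$ divides $D$ and all entries of $H$ as power series. By uniqueness in Weierstrass division, it divides them in the polynomial ring $\Omega[[Y]][t]$. This is a common factor of positive degree, a contradiction.
\end{proof}

By Claims~\ref{cl:cycle} and~\ref{cl:taylor}, all $D_m$ lie in $K[t]$. It remains to bound the orders of the poles independently of $m$. Let $q\in K[t]$ be the characteristic polynomial of the constant term of $A$. It has degree $N$.

\begin{claim}\label{cl:uniform}
We have $c\,A^j\,q(A)^N\,b=0$ for all $j\geq 0$.
\end{claim}

\begin{proof}
Fix $m$. The polynomial $D_m\in K[t]$ divides $\chi_m(0,t)=q^m$. So $q^mF[X]$ is a polynomial in $t$. By~(\ref{eq:expansion}), all series $cA^jq(A)^mb$ vanish at the generic $m\times m$ matrices.

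By Amitsur's theorem, the $K$-algebra generated by these matrices is a domain that has a skew field of fractions $U_m$ (see~\cite[Section~3.2]{Rowen}). Let $f_k$ denote the homogeneous component of degree $k$ of $f\in\calR$. The map $f\mapsto\sum_kf_k[X]\,\tau^k$ is a homomorphism from $\calR$ to the skew field $\mathcal{D}=U_m((\tau))$, and it has the same kernel as $f\mapsto f[X]$.

Regard $A,b,c$ as matrices over $\mathcal{D}$. Let $V_e\subseteq\mathcal{D}^N$ be the right $\mathcal{D}$-space spanned by the vectors $A^jq(A)^eb$ for $j\geq 0$. Then $V_{e+1}=q(A)V_e\subseteq V_e$. Once two consecutive spaces are equal, the chain is constant, so $V_e=V_N$ for all $e\geq N$. We know that $cV_e=0$ for $e\geq m$. Hence $cV_N=0$.

Thus the series $cA^jq(A)^Nb$ vanish at the generic matrices of every size. Such a series is zero, because its coefficient at $u$ can be read off from its value at a path spelling $u$.
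\end{proof}

By Claim~\ref{cl:uniform} and~(\ref{eq:expansion}), $q^NF(u)$ is a polynomial in $t$ of degree less than $N^2$, for every word $u$. So $F$ has finite span on $\Delta^*$. This proves Lemma~\ref{lem:key}.\qed

\paragraph*{Proof of Lemma~\ref{lem:bounded}.}
We use a theorem of Ginsburg and Ullian~\cite{GU1}. If $a_1,\dots,a_k$ are distinct letters, then the set of exponent vectors of an unambiguous context-free subset of $a_1^*\cdots a_k^*$ is a finite disjoint union of linear sets, in each of which the periods are linearly independent and have at most two nonzero coordinates. As in~\cite{Makarov,Koechlin}, we read this as a statement about denominators.

Call $S\subseteq\Nat^k$ \emph{recognizable} if there are $n_0$ and $p\geq 1$ such that adding $p$ to a coordinate of value at least $n_0$ never changes membership in $S$. The set
\[
S=\{(n_1,\dots,n_k)\mid w_1^{n_1}\cdots w_k^{n_k}\in L\}
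\]
is not recognizable, since otherwise $L\cap w_1^*\cdots w_k^*$ would be regular. Let $\Phi(s_1,\dots,s_k)$ be its generating function. We apply the above theorem to the inverse images, under $a_i\mapsto w_i$ and within $a_1^*\cdots a_k^*$, of the unambiguous languages that make up $L$. It shows that $\Phi$ is rational, and that its reduced denominator divides a product of binomials $1-s_i^as_j^b$.

Suppose that each irreducible factor of this denominator involves only one variable. Then $\prod_i(1-s_i^p)^e\cdot\Phi$ is a polynomial for some $p,e\geq 1$. So, beyond a fixed threshold, the characteristic function of $S$ is a polynomial in any one coordinate on each residue class modulo $p$. Being bounded, it is constant there. This makes $S$ recognizable, a contradiction.

Hence some irreducible factor $r(s_i,s_j)$ of the denominator involves two variables. Expand $\Phi$ in the other variables. Its coefficients are the generating functions of the sections of $S$ obtained by fixing the other coordinates, and they are rational. If none of them had $r$ in its reduced denominator, then $r$ would divide the numerator of $\Phi$. So some section is not recognizable. We have found words $v,x,w,y,z$ for which the semilinear set
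\[
S'=\{(m,n)\mid vx^mwy^nz\in L\}
\]
is not recognizable.

Describe $S'$ by a Boolean combination of linear inequalities and congruences modulo some $d\geq 1$. Let $J$ be the set of pairs $(m,n)$ such that exactly one of $(m,n)$ and $(m,n+d)$ is in $S'$. At such a pair, some inequality changes its truth value. So $J$ is contained in finitely many non-vertical lines.

The coordinate $n$ is unbounded on $J$. Otherwise $S'$ would be periodic in $n$ beyond a fixed threshold, and since each of its rows is ultimately periodic, it would be recognizable. Hence $J$ has infinitely many points on a line of positive slope. Being semilinear, it contains a set $\{(m_0+ia,\,n_0+ib)\mid i\geq 0\}$ on this line, with $a,b\geq 1$.

Let the other lines be given by equations $\ell(m,n)=0$ with integer coefficients. After moving $(m_0,n_0)$ along the progression, we may assume that all values $\ell(m_0,n_0)$ are nonzero. Choose an integer $c\geq 1$ greater than their absolute values. Reducing modulo $c$, we see that no point $(m_0+cam,\,n_0+cbn)$ lies on one of the other lines. Therefore such a point is in $J$ iff $m=n$. Condition~(a) thus holds for the words
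\[
vx^{m_0},\qquad x^{ca},\qquad wy^{n_0},\qquad y^{cb},\qquad z,\qquad y^dz.
\]
This proves Lemma~\ref{lem:bounded}, and with it Theorem~\ref{thm:main}.\qed

\section{Conclusion and Open Problems}
\label{sec:concl}

We have shown that an unambiguous context-free language either admits a reduction from $L_\#$ or has finite counting index. This gives a pumping theorem for complements and nested differences of unambiguous languages, and a positive answer to Bucher's density problem for them. For unambiguous iterated counter languages, it shows that $L_\#$ is a simplest non-regular language and that regularity is decidable. The dichotomy fails for grammars with two derivation trees per word.

The main open problem is whether every unambiguous context-free language of finite counting index is regular. By Theorem~\ref{thm:main}, this is equivalent to the question of Jan\v{c}ar and \v{S}\'{\i}ma for unambiguous languages. A positive answer would make the procedure of Corollary~\ref{cor:decide} a regularity test for all unambiguous grammars. Our Lemma~\ref{lem:separate} does not reach this far, because Parikh series control the height of a stack but not the order of its symbols.

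Our decision procedure comes with no complexity bound, and it would be useful to bound the lengths of the words in Theorem~\ref{thm:main}(a). For arbitrary unambiguous grammars, a computable bound would make it decidable which case of the dichotomy holds.

\end{document}
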